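\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RA}{\mathcal{R}_{\mathbf{C}}}
\newcommand{\uG}{\mathbf{uGraph}}
\newcommand{\PB}{PBPO$^{+}$}
\newcommand{\into}{\hookrightarrow}
\newcommand{\Trans}{\mathsf{Trans}}
\newcommand{\bra}{\langle\,|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Aut}{Aut}
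\DeclareMathOperator{\inj}{inj}

\begin{document}
\title{Rule Algebras beyond Linear Rewriting:\\ CTMC Semantics for DPO, SqPO, AGREE and \PB{} Rules with Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Behr, Krivine, Andersen and Merkle constructed rule algebras, continuous-time Markov chains (CTMCs) and moment equations for linear Double-Pushout (DPO) and Sesqui-Pushout (SqPO) rules with nested conditions. We extend this theory to non-linear rules and to AGREE and \PB{} rewriting. Over any $\M$-adhesive category with suitable finiteness properties, the rules of all four semantics belong to one associative unital algebra, which carries a representation and a stochastic mechanics formalism. We then ask when a single semantics is closed under the product. For \PB{} and AGREE we prove closure over every finite quasi-topos, which gives concurrency theorems for both. For SqPO we give a necessary and sufficient condition. For DPO we prove closure in a class of categories that includes simple graphs. Two counterexamples show that closure can fail. Finally, we show that the moment equations hold for the actual Markov chain as soon as their terms are integrable.
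\end{abstract}

\section{Motivation}

A rule algebra lets one compute with a stochastic rewriting system without enumerating its states. Each rule acts as a linear operator, a product of such operators is a finite sum over composite rules, and equations for the moments of pattern counts follow~\cite{BDG,BS}. Behr, Krivine, Andersen and Merkle~\cite{BKAM}, building on~\cite{BK}, established this for DPO and SqPO rules with nested application conditions. Their rules are \emph{linear}, so they can neither copy nor fuse. Gene duplication in an interaction network is already out of reach. They also assume effective unions, which excludes simple graphs with induced embeddings.

Behr, Harmer and Krivine~\cite{BHK21,BHK23} later proved concurrency and associativity theorems for non-linear rules without conditions. These cover SqPO over quasi-topoi and DPO under van Kampen hypotheses. Behr, Melli\`es and Zeilberger~\cite{BMZ} categorified the corresponding rule algebra product. The recent implementation of the calculus with conditions~\cite{FJKM} is for linear DPO rules. Meanwhile AGREE~\cite{AGREE} and \PB{}~\cite{OER} have widened the notion of a rule: they can constrain and transform the whole context of a match. We know of no earlier concurrency theorem or rule algebra for either, nor of a rule algebra for non-linear rules with conditions.

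This paper has two aims. The first is a rule algebra and a CTMC theory for all of these rules at once (Sections~\ref{sec:local}, \ref{sec:ra}, \ref{sec:sm} and~\ref{sec:res}). The second is to find out when the composites of rules of one semantics stay within that semantics (Section~\ref{sec:closure}).

\section{High-level overview of key concepts and results}

\paragraph{Rules and supports} We describe a rule by the category of its direct derivations. The one property we need is that each piece of an output has a least piece of the input that suffices to produce it, and that this \emph{support} is of bounded size. We call such rules \emph{local}. The idea of least supports goes back to Berry's stable functions~\cite{Berry} and Diers's multi-universal properties~\cite{Diers}. The latter entered rewriting in~\cite{BHK21,BHK23}, and the functorial view of rules appears in~\cite{DEP}.

\paragraph{Rule compositions} Every sequence of derivations has a least restriction, which serves as a composite rule. Associativity then becomes a counting argument with groupoid cardinalities~\cite{BD}. Conditions are handled by one lemma, which generalizes the constructions $\mathsf{Shift}$ and $\Trans$ of Habel and Pennemann~\cite{HP}.

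\paragraph{The main result} Assumptions~\ref{as:1} and~\ref{as:2} below are finiteness requirements. They hold for the undirected multigraphs $\uG$ of~\cite{BKAM} and for all finite quasi-topoi.

\begin{theorem}\label{thm:main}
Let $\C$ be an $\M$-adhesive category that satisfies Assumption~\ref{as:1}, and also Assumption~\ref{as:2} when rules other than linear DPO and SqPO rules are considered.
\begin{enumerate}[label=(\Alph*)]
\item There is an associative unital algebra $\RA$ that contains all DPO, SqPO, AGREE and \PB{} rules with nested conditions. It has a representation in which each rule acts as the sum over its direct derivations. Jump-closure, moment equations and restriction to a global constraint are available for every finite mixture of these rules.
\item The rules with conditions of one semantics span a subalgebra of $\RA$ in the following cases.
\begin{center}
\begin{tabular}{l|l}
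rules & hypothesis on $\C$\\ \hline
linear DPO; linear SqPO & none\\
all SqPO & pushouts stable along FPCs (necessary and sufficient)\\
all DPO & stable pushouts, and van Kampen or a finite strong generator\\
all \PB{}; all AGREE & finite quasi-topos
\end{tabular}
\end{center}
\item SqPO rules do not span a subalgebra over $\uG$. DPO rules do not span a subalgebra over the quasi-topos of finite simplicial complexes.
\end{enumerate}
\end{theorem}

The first row of the table contains the rule algebras of~\cite{BKAM} (Remark~\ref{rem:old}), now without effective unions. All four semantics span subalgebras over finite directed multigraphs and over finite directed simple graphs. Part~(C) shows that the verbatim extension of~\cite{BKAM} to non-linear rules is false, so the larger algebra of part~(A) is needed in general.

\section{Local rewriting theories with conditions}\label{sec:local}

\subsection{Category-theoretical prerequisites}

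Throughout, $(\C,\M)$ is an essentially small $\M$-adhesive category. Arrows $\into$ are in $\M$, and \emph{subobject} means $\M$-subobject. We also write $\M$ for the category formed by these arrows. We use the following standard facts~\cite{EGH}.
\begin{enumerate}[label=(A\arabic*)]
\item Pushouts and pullbacks along $\M$-morphisms exist, and $\M$ is stable under both. Pushouts along $\M$-morphisms are pullbacks.
\item Consider a commutative cube whose bottom is a pushout along an $\M$-morphism, whose back faces are pullbacks, and whose vertical arrows are in $\M$. Its top is a pushout if and only if its front faces are pullbacks.
\item A composable pair of $\M$-morphisms has at most one pushout complement, up to unique isomorphism.
\end{enumerate}
A pushout along an $\M$-morphism is \emph{stable along} a morphism $f$ into the pushout object if its pullback along $f$ is a pushout. By (A2) this holds for $f\in\M$. We say that $\C$ has \emph{stable pushouts} if it holds for all $f$, and \emph{van Kampen pushouts} if (A2) holds for arbitrary vertical arrows.

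For $S\subseteq X$ and $Z\to X$, let $Z|_S$ be the preimage of $S$ in $Z$. A class of objects is \emph{bounded} if it meets only finitely many isomorphism classes.

\begin{assumption}\label{as:1}
$\C$ has an $\M$-initial object $\varnothing$. Each object has finitely many subobjects and finitely many automorphisms. For any $P,P'$, the objects that are the join of a copy of $P$ and a copy of $P'$ form a bounded class.
\end{assumption}

Subobjects then form finite lattices, and the sets $\M(P,X)$ are finite. Every morphism has an \emph{image}, the least subobject through which it factors. Assumption~\ref{as:1} follows from the hypotheses of~\cite{BKAM} together with finiteness of automorphism groups, which is needed there too for the representation to be defined. Indeed, with effective unions a join is a pushout over a common subobject.

\begin{assumption}\label{as:2}
$\C$ has pullbacks and finite hom-sets. Each pair $K\to O\into N$ has finitely many pushout complements $K\into W\to N$ up to isomorphism, and none has a non-trivial automorphism. For each $W$, the images of morphisms out of $W$ form a bounded class.
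\end{assumption}

A \emph{final pullback complement} (FPC) of $K\to I\into X$ is a morphism $D\to X$ with $D|_I=K$ such that, for every $Z\to X$, restriction is a bijection
\begin{equation}\label{eq:fpc}
\hom_X(Z,D)\cong\hom_I(Z|_I,K).
\end{equation}
For $I\subseteq S\subseteq X$, it follows at once that $D|_S$ is the FPC of $K\to I\into S$, and that $D$ is the FPC of $D|_S\to S\into X$.

A \emph{partial map classifier} provides arrows $\eta_I:I\into T(I)$ such that each partial map $X\supseteq S\to I$ is the pullback of $\eta_I$ along a unique morphism $X\to T(I)$. For $m:I\into X$, we write $\chi_m:X\to T(I)$ for the morphism classifying $X\supseteq I\xrightarrow{id}I$.

A \emph{quasi-topos} is a finitely complete and cocomplete, locally cartesian closed category with a classifier $\Omega$ of regular subobjects. With $\M$ the regular monomorphisms, it is $\M$-adhesive and has stable pushouts, epi-$\M$-factorizations and a partial map classifier~\cite[Sec.~2]{BHK21}. We call it \emph{finite} if its initial object is $\M$-initial and each object receives only finitely many monomorphisms up to isomorphism.

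\begin{lemma}\label{lem:fin}
$\uG$ and all finite quasi-topoi satisfy Assumptions~\ref{as:1} and~\ref{as:2}.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:fin}.
\end{proof}

\subsection{Local rules}

\begin{definition}\label{def:rule}
A \emph{plain rule} $r$ consists of the following data.
\begin{enumerate}[label=(\roman*)]
\item An object $I$, and a functor $A$ from $(I/\M)^{op}$ to finite sets such that $A(id_I)$ is a singleton. A \emph{step} is a pair $a=(m,\alpha)$ of a match $m:I\into X_a$ and an element $\alpha\in A(m)$. A morphism $(m',\alpha')\to(m,\alpha)$ is an $f\in\M$ with $fm'=m$ and $A(f)(\alpha)=\alpha'$. The steps form a category $\A_r$ with an initial object $\iota$. A step $a$ has a restriction $a|_S\to a$ for each $I\subseteq S\subseteq X_a$.
\item A functor that assigns to each step a span $Y_a\leftarrow D_a\to X_a$. It sends a morphism $f$ to a morphism of spans with input component $f$ and output component in $\M$. Pullbacks along the legs $D_a\to X_a$ are required to exist.
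\end{enumerate}
The rule is \emph{local} if both of the following hold.
\begin{itemize}
\item For each step $a$ and each $P\subseteq Y_a$, there is a least $S\supseteq I$ with $P\subseteq Y_{a|_S}$. We denote it by $\supp_a(P)$.
\item As $a$ varies and $P$ ranges over the copies of a fixed object, the objects $\supp_a(P)$ form a bounded class.
\end{itemize}
The rule is \emph{deterministic} if every $A(m)$ is a singleton.
\end{definition}

The support of $P$ is unchanged when $a$ is restricted to a subobject containing that support.

\begin{definition}\label{def:sem}
Each of the following semantics starts from a span $O\leftarrow K\to I$, constructs $K\into D_a\to X_a$, and puts $Y_a:=O\sqcup_K D_a$.
\begin{itemize}
\item \emph{DPO:} $A(m)$ is the set of isomorphism classes of pushout complements of $K\to I\into X$, and $D_a$ is the complement chosen by the step.
\item \emph{SqPO}~\cite{SqPO}: $A(m)$ is a singleton, and $D_a$ is the FPC.
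\item \emph{\PB{}}~\cite{OER}: the rule also specifies $t:I\into L$ and $K'\to L$ with $K'|_I=K$. The set $A(m)$ consists of the \emph{adherences}, the morphisms $\alpha:X\to L$ such that $(m,id_I)$ is a pullback of $(\alpha,t)$. We put $D_a:=X\times_LK'$.
\item \emph{AGREE}~\cite{AGREE}: the case $t=\eta_I$ of \PB{}. The only adherence is $\chi_m$.
\end{itemize}
A DPO or SqPO rule is \emph{linear} if both legs are in $\M$. When we speak of SqPO or AGREE rules, the FPCs or classifiers involved are assumed to exist. As in~\cite{BKAM}, FPCs for linear rules are assumed to consist of $\M$-morphisms.
\end{definition}

\begin{proposition}\label{prop:local}
Linear DPO and SqPO rules are local. Under Assumption~\ref{as:2}, all rules of Definition~\ref{def:sem} are local.
\end{proposition}
\begin{proof}
For $I\subseteq S\subseteq X_a$ we have
\begin{equation}\label{eq:cart}
D_{a|_S}=D_a|_S,\qquad Y_a=Y_{a|_S}\sqcup_{D_{a|_S}}D_a.
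\end{equation}
For DPO, the first identity defines restriction. The result is a pushout complement by (A2), and restriction is functorial because complements have no non-trivial automorphisms. For SqPO the first identity follows from~\eqref{eq:fpc}, and for \PB{} from pasting pullbacks. The second identity is pushout decomposition. By (A1), $Y_{a|_S}$ is a subobject of $Y_a$, and its preimage in $D_a$ is $D_{a|_S}$.

Given $P\subseteq Y_a$, put $N:=O\vee P$ and $W:=D_a|_N$. Pulling the pushout $Y_a$ back along $N\into Y_a$ gives $N=O\sqcup_KW$. Therefore
\[
P\subseteq Y_{a|_S}\iff N\subseteq Y_{a|_S}\iff W\subseteq D_a|_S\iff W\to X_a\text{ factors through }S.
\]
So $\supp_a(P)$ exists and is the join of $I$ with the image of $W\to X_a$.

Now fix the isomorphism type of $P$. By Assumption~\ref{as:1} there are finitely many possibilities for $O\into N$. For a linear rule, each determines $W$ by (A3), and $W$ is its own image. In general, Assumption~\ref{as:2} bounds first $W$ and then its image. Assumption~\ref{as:1} bounds the join with $I$.
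\end{proof}

\subsection{Conditions}

Let $\mathcal B$ be $\M$ or a category of steps. All its morphisms are monic. \emph{Conditions} over an object $b$ of $\mathcal B$ are built from $\mathsf{true}$ by negation, finite conjunction and the clauses $\exists(f,c')$, where $f:b\to b'$ and $c'$ is a condition over $b'$. A morphism $h:b\to z$ satisfies $\exists(f,c')$ if $h=h'f$ for some $h'\vDash c'$. For $\mathcal B=\M$ these are the usual nested conditions~\cite{HP}.

\begin{definition}
A \emph{rule} is a pair $R=(r,c)$ of a local plain rule and a condition over $\iota$ in $\A_r$. A step $a$ is \emph{admissible} if $\iota\to a$ satisfies $c$.
\end{definition}

\begin{lemma}\label{lem:trans}
Let $r$ be local and let $\Phi:\A_r\to\mathcal B$ be a functor. Suppose that for each object $b$ there is a bounded class such that every morphism $b\to\Phi(z)$ factors through $\Phi(z|_S)\to\Phi(z)$ for some $S$ in that class. Then for every $e:b\to\Phi(a)$ and every condition $c$ over $b$, there is a condition $\Trans(e,c)$ over $a$ such that, for all $g:a\to z$,
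\[
g\vDash\Trans(e,c)\iff\Phi(g)\,e\vDash c.
\]
\end{lemma}
\begin{proof}
We use induction on $c$. The Boolean cases are immediate, so let $c=\exists(f:b\to b',c')$.

Any pair $g:a\to z$, $h:b'\to\Phi(z)$ factors through the restriction of $z$ to $X_a\vee S$, with $S$ in the bounded class for $b'$. These joins form a bounded class, and each object carries finitely many steps. Hence there is a finite family of pairs $g_i:a\to a_i$, $h_i:b'\to\Phi(a_i)$ such that every $(g,h)$ equals $(kg_i,\Phi(k)h_i)$ for some $i$ and some $k:a_i\to z$. Put
\[
\Trans(e,c):=\bigvee_{i\,:\,h_if=\Phi(g_i)e}\exists\bigl(g_i,\Trans(h_i,c')\bigr).
\]
Suppose $\Phi(g)e=hf$ with $h\vDash c'$, and factor $(g,h)$ as above. Since $\Phi(k)$ is monic, $h_if=\Phi(g_i)e$. By induction $k\vDash\Trans(h_i,c')$. Conversely, if $k$ witnesses the $i$-th disjunct, then $h:=\Phi(k)h_i$ witnesses $\Phi(g)e\vDash c$.
\end{proof}

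The lemma applies to $a\mapsto X_a$, with $S=I\vee b$, and to $a\mapsto Y_a$, with $S=\supp(b)$. So ordinary pre- and postconditions are conditions in our sense. For deterministic rules and linear DPO rules, every condition is an ordinary one. For non-linear DPO and for \PB{}, a condition may also inspect the pushout complement or the adherence.

Let $\A_R^{\downarrow}$ be the full subcategory of steps that have a morphism to an admissible step. Two rules are \emph{equivalent} if there is an isomorphism $\A_R^{\downarrow}\cong\A_{R'}^{\downarrow}$ that commutes with $a\mapsto X_a$ and preserves admissibility, together with a natural isomorphism of their spans that is the identity on inputs. For linear rules with an admissible step, this means that the spans are isomorphic and that the conditions agree wherever the plain rule applies.

\subsection{Compositional rewriting with conditions}

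A \emph{sequence} for rules $R_1,\dots,R_n$ is a tuple $z=(a_1,\dots,a_n)$ of steps with $X_{a_{i+1}}=Y_{a_i}$. It is admissible if all its steps are. Its span $Y_z\leftarrow D_z\to X_z$ is the composite, by pullback, of the spans of its steps. A morphism of sequences is a tuple of morphisms of steps, each of which is the output component of the preceding one.

By induction on $n$, the sequence $z$ has a restriction to $S\subseteq X_z$ if and only if $S$ contains
\[
\core(z):=\supp_{a_1}\bigl(\supp_{a_2}(\cdots\supp_{a_{n-1}}(I_n))\bigr).
\]
We call $z$ an \emph{overlap} if $\core(z)=X_z$.

\begin{definition}
Let $\mu$ be an overlap. The \emph{composite plain rule} $r_\mu$ has input $X_\mu$. For $m:X_\mu\into X$, the set $A_\mu(m)$ consists of the sequences $z$ on $X$ for which $m$ is a morphism $\mu\to z$. The span of such a step is that of $z$.
\end{definition}

\begin{theorem}[Concurrency]\label{thm:conc}
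Rules $R_1,\dots,R_n$ have finitely many overlaps up to isomorphism. Each $r_\mu$ is local and has a condition $c_\mu$ that holds exactly at the admissible sequences. Each sequence $z$ receives a morphism from exactly one overlap $\mu$ up to isomorphism, and the number of morphisms $\mu\to z$ is $|\Aut\mu|$.
\end{theorem}
\begin{proof}
By locality the cores form a bounded class, and each object carries finitely many sequences. This gives the first claim.

The restriction of $z$ to its core is an overlap. The image of any morphism $\mu\to z$ from an overlap contains $\core(z)$, and it equals $\core(z)$ because $\mu$ has no proper restriction. This gives the last claim.

For a step $z$ of $r_\mu$ and $P\subseteq Y_z$, the support is $\supp_{a_1}(\cdots\supp_{a_n}(P))$. It exists and is bounded, so $r_\mu$ is local.

The projection $z\mapsto a_i$ satisfies the hypothesis of Lemma~\ref{lem:trans}, with $S=\supp_{a_1}(\cdots\supp_{a_{i-1}}(X_b))\vee X_\mu$. Let $c_\mu$ be the conjunction of the conditions $\Trans(\iota\to\mu_i,c_i)$, where $\mu_i$ is the $i$-th step of $\mu$.
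\end{proof}

We write $R_\mu:=(r_\mu,c_\mu)$.

\section{Rule algebras for local rewriting with conditions}\label{sec:ra}

\begin{definition}
Fix a field of characteristic $0$. Let $\RA$ be the vector space with one basis vector $\delta(R)$ for each equivalence class of rules that have an admissible step. Put $\delta(R):=0$ for all other rules. Let $\hat\C$ have one basis vector $\ket X$ for each isomorphism class of objects. Define
\[
\delta(R_2)\star\delta(R_1):=\sum_{\mu}\frac{\delta(R_\mu)}{|\Aut\mu|},\qquad
\rho(\delta(R))\ket X:=\sum_{a\text{ admissible},\ X_a=X}\ket{Y_a},
\]
where $\mu$ runs over the isomorphism classes of overlaps of $R_1,R_2$.
\end{definition}

\begin{theorem}\label{thm:ra}
$(\RA,\star)$ is an associative unital algebra, and $\rho$ is a representation of it.
\end{theorem}
\begin{proof}
\emph{Well-definedness.} A restriction of an admissible sequence consists of steps of the categories $\A_{R_i}^{\downarrow}$. Equivalences of the rules transport such sequences bijectively and naturally, if later steps are moved along the isomorphisms of outputs. So the overlaps with $\delta(R_\mu)\neq0$ correspond to each other, with isomorphic automorphism groups and equivalent composites.

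\emph{Representation.} By Theorem~\ref{thm:conc}, both $\rho(\delta(R_2)\star\delta(R_1))\ket X$ and $\rho(\delta(R_2))\rho(\delta(R_1))\ket X$ are the sum of $\ket{Y_z}$ over the admissible sequences $z$ on $X$.

\emph{Associativity.} We show that both bracketings of $\delta(R_3)\star\delta(R_2)\star\delta(R_1)$ equal
\begin{equation}\label{eq:triple}
\sum_\tau\frac{\delta(R_\tau)}{|\Aut\tau|},
\end{equation}
where $\tau$ runs over the classes of overlaps of $R_1,R_2,R_3$.

Fix an overlap $\mu$ of $R_1,R_2$. A sequence for $R_\mu,R_3$ is a sequence $(a_1,a_2,a_3)$ together with a morphism $m:\mu\to(a_1,a_2)$. The image of $m$ is the core of $(a_1,a_2)$, so this datum has the same restrictions as the triple. The overlaps $\nu$ of $R_\mu,R_3$ are therefore the pairs $(\tau,m)$ with $\tau$ an overlap of the three rules. Moreover $R_\nu$ is equivalent to $R_\tau$, since a morphism $\tau\to z$ determines the morphism from $\mu$ into $z$ by composition with $m$.

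For given $\tau$, exactly one class $\mu$ occurs, and there are $|\Aut\mu|$ choices of $m$. The group $\Aut\tau$ acts on these choices. The orbits are the classes of $\nu$, and the stabilizers are the groups $\Aut\nu$. Hence $\sum_\nu1/|\Aut\nu|=|\Aut\mu|/|\Aut\tau|$, and we obtain~\eqref{eq:triple}.

For the other bracketing, take an overlap $\mu$ of $R_2,R_3$ and morphisms $m:\mu\to(a_2,a_3)$. The datum restricts to $S$ if and only if $a_1$ does and $Y_{a_1|_S}$ contains the core of $(a_2,a_3)$. Again this is when the triple restricts, and the same count applies.

\emph{Unit.} Let $R_\varnothing$ be the deterministic rule with input $\varnothing$, identity spans and condition $\mathsf{true}$. It has a single overlap with any $R$, in either order. That overlap has no non-trivial automorphism, and its composite is equivalent to $R$. Clearly $\rho(\delta(R_\varnothing))$ is the identity.
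\end{proof}

\begin{remark}\label{rem:old}
Take linear rules and suppose that unions are effective. In the proof of Proposition~\ref{prop:local}, with $P=I_2$, the object $N$ is then the pushout of $I_2\hookleftarrow I_2\cap O_1\into O_1$. The object $W$ is the pushout complement of $K_1\into O_1\into N$, and the core is $I_1\sqcup_{K_1}W$. These are the diagrams that define rule composition in~\cite{BKAM}. An automorphism of the overlap fixes $O_1$ and $I_2$, hence $N$, $W$ and the core. So all weights are $1$, and $\star$ is the product of~\cite{BKAM}.
\end{remark}

\section{Rule algebras of the individual semantics}\label{sec:closure}

A \emph{finite strong generator} is a finite set of objects $G$ such that a morphism is invertible whenever all the functors $\hom(G,-)$ send it to bijections. For directed simple graphs, a vertex and an edge form such a set.

\begin{theorem}\label{thm:closure}
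The following classes of rules with conditions span unital subalgebras of $\RA$. In (ii) and (iii), Assumption~\ref{as:2} is in force.
\begin{enumerate}[label=(\roman*)]
\item The linear DPO rules, and the linear SqPO rules.
\item The SqPO rules, if and only if each pushout $Y=O\sqcup_KD$ along $K\into D$ is stable along the FPC $F\to Y$ of every pair $K_2\to O\into Y$.
\item The DPO rules, if $\C$ has van Kampen pushouts, or if it has stable pushouts and a finite strong generator.
\item The \PB{} rules, and the AGREE rules, if $\C$ is a finite quasi-topos.
\end{enumerate}
\end{theorem}

Each class contains $R_\varnothing$. So we must show that $R_\mu$ is equivalent to a rule of the class, for each overlap $\mu$ of two such rules. A step $\mu\to z$ of $R_\mu$ gives the diagram
\[
\begin{array}{ccccccccc}
Y_2^\circ&\leftarrow&D_2^\circ&\to&Y_1^\circ&\leftarrow&D_1^\circ&\to&X^\circ\\
\downarrow&(d)&\downarrow&(c)&\downarrow&(b)&\downarrow&(a)&\downarrow\\
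Y_2&\leftarrow&D_2&\to&Y_1&\leftarrow&D_1&\to&X
\end{array}
\]
with $\mu$ on top and vertical arrows in $\M$. By~\eqref{eq:cart}, all four squares are pullbacks, and $(b)$ and $(d)$ are pushouts. Put $D^\circ:=D_1^\circ\times_{Y_1^\circ}D_2^\circ$ and $D:=D_1\times_{Y_1}D_2$. Pasting pullbacks gives $D^\circ=D|_{X^\circ}$. If $(b)$ is stable along $D_2\to Y_1$, then
\begin{equation}\label{eq:out}
D_2=D_2^\circ\sqcup_{D^\circ}D,\qquad\text{and so}\qquad Y_2=Y_2^\circ\sqcup_{D^\circ}D.
\end{equation}
This stability holds in all four cases. In (i) the leg $D_2\to Y_1$ is in $\M$. In (ii) it is the FPC of $D_2^\circ\to Y_1^\circ\into Y_1$. In (iii) and (iv) all pushouts along $\M$-morphisms are stable.

Thus the output is always computed as in Definition~\ref{def:sem}, from the span $Y_2^\circ\leftarrow D^\circ\to X^\circ$. This span is linear in case (i). It remains to identify $A_\mu$ and $D$.

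\subsection{SqPO rules}

\begin{proof}[Proof of (i) for SqPO, and of (ii)]
A composite of deterministic rules is deterministic. Squares $(a)$ and $(c)$ are FPCs. Given $Z\to X$, a lift to $D$ consists of a lift to $D_1$ and a lift of the resulting morphism $Z\to Y_1$ to $D_2$. By $(a)$ and $(b)$, the preimage of $Y_1^\circ$ in $Z$ is $Z|_{X^\circ}$. Applying~\eqref{eq:fpc} twice, lifts of $Z$ to $D$ correspond by restriction to lifts of $Z|_{X^\circ}$ to $D^\circ$. So $D$ is the FPC of $D^\circ\to X^\circ\into X$, as required.

For necessity in (ii), take the rules $(O\leftarrow K=K)$ and $(K_2=K_2\to O)$ with condition $\mathsf{true}$, and their overlap $\mu=(\iota,\iota)$. All coefficients in their product are positive. So if the SqPO rules span a subalgebra, $R_\mu$ is equivalent to an SqPO rule. The step of $R_\mu$ at $K\into D$ has the span $F\leftarrow D\times_YF\to D$. Its output must be the pushout $K_2\sqcup_{K\times_OK_2}(D\times_YF)$, which is the asserted stability.
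\end{proof}

\begin{example}[Failure over $\uG$]\label{ex:ug}
An edge in $\uG$ is incident to a set of one or two vertices. The FPC of $K\to I\into X$ has the vertices of $K$ and the vertices of $X$ outside $I$. It has the edges of $K$ and, for each edge $e$ outside $I$, one copy of $e$ on every set of one or two vertices that maps onto the incidence set of $e$. Property~\eqref{eq:fpc} holds because the vertex map of a lift is forced and then determines its edge map.

Let $R_1$ fuse two vertices and let $R_2$ clone one. Let $X_k$ consist of two vertices joined by $k$ edges. Then
\[
\rho(\delta(R_2))\,\rho(\delta(R_1))\ket{X_k}=2\ket{Z_k},
\]
where $Z_k$ has two vertices $u,v$, with $k$ loops at each and $k$ edges between them.

This operator is not a finite linear combination of operators of SqPO rules, whatever their conditions. Otherwise a single rule, with a fixed match on vertices, would turn $X_k$ into $Z_k$ for infinitely many $k$. Let $p_w$ and $q_w$ be the numbers of copies of the two vertices of $X_k$ that end up at $w\in\{u,v\}$. Each unmatched edge yields $p_uq_u$ loops at $u$, $p_vq_v$ loops at $v$, and $p_uq_v+p_vq_u$ edges between $u$ and $v$. The number of matched edges, and of output edges of other origin, is bounded. So all three numbers equal $1$. But the first two equations force the third number to be $2$.
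\end{example}

\subsection{DPO rules}

\begin{proof}[Proof of (i) for DPO, and of (iii)]
Here $(a)$ and $(c)$ are pushouts too. Let $r^\circ$ be the DPO rule with span $Y_2^\circ\leftarrow D^\circ\to X^\circ$. Pulling $(c)$ back along $D_1\to Y_1$ gives $D_1=D_1^\circ\sqcup_{D^\circ}D$. Pasting with $(a)$ gives $X=X^\circ\sqcup_{D^\circ}D$. So $z$ determines a step $\Theta(z)$ of $r^\circ$ with the same span.

Conversely, let $s=(D^\circ\into D_s\to X)$ be a step of $r^\circ$. Put
\[
D_i:=D_i^\circ\sqcup_{D^\circ}D_s\quad(i=1,2),\qquad Y_1:=Y_1^\circ\sqcup_{D^\circ}D_s.
\]
By pushout decomposition, $(a)$, $(b)$ and $(c)$ are pushouts. So we obtain a step $\Xi(s)$ of $r_\mu$.

The two pushout formulas for $D_1$ and $D_2$ show that $\Xi\Theta(z)=z$. Both constructions commute with restriction, since pushouts are stable along $\M$-morphisms. Call $s$ \emph{good} if the comparison morphism
\[
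k_s:D_s\to D_1\times_{Y_1}D_2
\]
is invertible, and \emph{bad} otherwise. For $X^\circ\subseteq S\subseteq X$, the morphism $k_{s|_S}$ is the pullback of $k_s$ to $S$. So the good steps are closed under restriction, and $\Theta$ identifies the steps of $r_\mu$ with the good steps of $r^\circ$. We may therefore read $c_\mu$ as a condition on $r^\circ$. It remains to express goodness by a condition.

Consider the cube with bottom $(b)$ and top $D_2=D_2^\circ\sqcup_{D^\circ}D_s$. Its back faces are pullbacks, and one front face is a pullback exactly when $s$ is good. For linear rules its vertical arrows are in $\M$, so every step is good by (A2). The same conclusion holds for all rules if $\C$ has van Kampen pushouts.

Now suppose that $\C$ has a finite strong generator, and let $s$ be bad. Then some morphism $G\to D_1\times_{Y_1}D_2$ from a generator does not have exactly one lift along $k_s$. Let $S$ be the join of $X^\circ$ with the image of $G\to X$. The same morphism shows that $s|_S$ is bad. These objects $S$ form a bounded class, so up to isomorphism they carry finitely many bad steps $s_1,\dots,s_l$. A step is thus good if and only if it satisfies $\bigwedge_j\neg\exists(\iota\to s_j,\mathsf{true})$. Conjoining this with $c_\mu$ gives a DPO rule equivalent to $R_\mu$.
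\end{proof}

\begin{example}[Failure over simplicial complexes]\label{ex:sc}
Finite abstract simplicial complexes form a finite quasi-topos (see~\cite{BH}). Its subobjects are the full subcomplexes. Let $R_1$ fuse two non-adjacent vertices $x,y$, and let $R_2$ split a vertex into two non-adjacent vertices $u,v$. For the overlap $\mu=(\iota,\iota)$, the complex $D^\circ=\{x,y\}\times\{u,v\}$ is discrete.

If the DPO rules spanned a subalgebra, $R_\mu$ would be equivalent to a DPO rule. An equivalence preserves $D^\circ\into D\to X$, so the good steps of $r^\circ$ would be defined by a condition. Choose $n$ larger than the number of vertices of every object in that condition, and let $\sigma$ be a set of $n$ new vertices.

Let $D$ be the complex generated by the simplices $\sigma\cup\{w\}$ for $w\in D^\circ$. Obtain $D'$ from $D$ by removing the two simplices $\sigma\cup\{(x,v)\}$ and $\sigma\cup\{(y,u)\}$ and keeping their proper faces. Both complexes define steps of $r^\circ$, and for both of them $D_1\times_{Y_1}D_2=D$. So $D$ is good and $D'$ is bad. But they have the same proper full subcomplexes containing $D^\circ$, so the condition cannot distinguish them.
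\end{example}

\subsection{\PB{} and AGREE rules}

We write $\Pi_f$ for the right adjoint of the pullback functor $f^*$. Call $L\to T(I)$ a \emph{type over $I$} if its pullback along $\eta_I$ is invertible. A type determines an arrow $t:I\into L$, and every $t$ arises in this way, from $\chi_t$. By uniqueness of classifying morphisms, \emph{the adherences at $m$ are exactly the lifts of $\chi_m$ to $L$}.

\begin{lemma}\label{lem:type}
Let $(m^\circ:I\into X^\circ,\alpha^\circ)$ be a step of a \PB{} rule with type $L$. There are a type $B$ over $X^\circ$ and a morphism $B\to L$ with the following property. For every $m:X^\circ\into X$, composition with $B\to L$ is a bijection from the lifts of $\chi_m$ to $B$ onto the adherences $\alpha$ at $mm^\circ$ with $\alpha m=\alpha^\circ$.
\end{lemma}
\begin{proof}
Let $u:T(X^\circ)\to T(I)$ classify $\eta_{X^\circ}m^\circ$, so that $u\chi_m=\chi_{mm^\circ}$. The lifts of $\chi_m$ to $B':=u^*L$ are then the adherences at $mm^\circ$. Let $j:B'|_{X^\circ}\into B'$ be the inclusion. The adherence $\alpha^\circ$ is a section $s:X^\circ\to B'|_{X^\circ}$. Put $B:=\Pi_j(s)$.

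As $s$ is monic, a lift $X\to B'$ factors through $B$ in at most one way. By adjunction, it does so if and only if its restriction to $X^\circ$ is $s$. As $j$ is monic, $j^*\Pi_j(s)\cong s$. So $B$ is a type over $X^\circ$.
\end{proof}

\begin{proof}[Proof of (iv)]
Let the two rules have data $K_i'\to L_i$. Lemma~\ref{lem:type}, applied to the two steps of $\mu$, gives types $B_1$ over $X^\circ$ and $B_2$ over $Y_1^\circ$. Let $e:E\to B_1$ be the pullback of $K_1'\to L_1$, so that $E|_{X^\circ}=D_1^\circ$. Let $v:E\to T(Y_1^\circ)$ classify the partial map $E\supseteq D_1^\circ\to Y_1^\circ$. The type of the composite rule will be
\[
L:=\Pi_e(v^*B_2)\longrightarrow B_1\longrightarrow T(X^\circ).
\]
The morphism $v^*B_2\to E$ is invertible over $D_1^\circ$. Dependent products commute with pullback, so $L\to B_1$ is invertible over $X^\circ$. Hence $L$ is a type over $X^\circ$.

Fix $m:X^\circ\into X$. The first steps that extend $\mu_1$ are the lifts $\beta:X\to B_1$ of $\chi_m$. For such a step $D_1=\beta^*E$. The second steps that extend $\mu_2$ are the lifts to $B_2$ of the classifying morphism $Y_1\to T(Y_1^\circ)$.

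Since $(b)$ is a pushout, such a lift is a pair of lifts, on $Y_1^\circ$ and on $D_1$, that agree on $D_1^\circ$. On $Y_1^\circ$ and on $D_1^\circ$ there is exactly one lift, because $B_2$ is a type. So the second steps are just the lifts of $D_1\to Y_1\to T(Y_1^\circ)$ to $B_2$.

Since $(b)$ is a pullback, this composite classifies $D_1\supseteq D_1^\circ\to Y_1^\circ$. So does $D_1\to E\xrightarrow{v}T(Y_1^\circ)$, and the two morphisms are equal. The second steps are therefore the elements of
\[
\hom_E(\beta^*E,\,v^*B_2)\cong\hom_{B_1}(X,L).
\]
Letting $\beta$ vary, we find that $A_\mu(m)$ is the set of lifts of $\chi_m$ to $L$, naturally in $m$.

Finally, the counit of the adjunction gives $L\times_{B_1}E\to v^*B_2\to B_2\to L_2$. Put
\[
K':=(L\times_{B_1}E)\times_{L_2}K_2'\longrightarrow L.
\]
For the step given by $\alpha:X\to L$ we have $D_1=\alpha^*(L\times_{B_1}E)$. The restriction of the second adherence to $D_1$ is the composite $D_1\to L\times_{B_1}E\to L_2$. Thus $D=D_1\times_{L_2}K_2'=\alpha^*K'$, naturally. Together with~\eqref{eq:out}, this shows that $r_\mu$ is the \PB{} rule with span $Y_2^\circ\leftarrow D^\circ\to X^\circ$ and data $X^\circ\into L\leftarrow K'$.

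For AGREE rules, $B_1=T(X^\circ)$ and $B_2=T(Y_1^\circ)$. Then $L=T(X^\circ)$, so the composite is an AGREE rule.
\end{proof}

\section{Stochastic mechanics formalism}\label{sec:sm}

We now work over $\mathbb R$. Let $\bra$ be the functional that sends each $\ket X$ to $1$. Let $n_R(X)$ be the number of admissible steps of $R$ on $X$, and let $\mathsf{Obs}$ be the span of the functions $n_R$. Let $\mathsf{Pat}$ be the span of the $n_R$ with $R$ deterministic. These are the ordinary pattern counts with nested conditions.

Replacing all spans of $R$ by identity spans gives a rule $\mathbb O(R)$. It is local, with $\supp(P)=I\vee P$, and it acts as multiplication by $n_R$. So we have the \emph{jump-closure} identity
\[
\bra\rho(\delta(R))=\bra\rho(\delta(\mathbb O(R))).
\]
Given finitely many rules $R_j$ with rates $\kappa_j>0$, put
\[
\hat H:=\sum_j\kappa_j\,\rho(\delta(R_j)),\qquad
(Hf)(X):=\sum_j\kappa_j\sum_{a}f(Y_a),\qquad q:=H1,\qquad Qf:=Hf-qf.
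\]
Here $a$ runs over the admissible steps of $R_j$ on $X$. Each state has finitely many transitions, so $\hat H-q$ is a stable conservative generator. Let $p_t$ be the sub-probability law at time $t$ of the minimal CTMC with initial distribution $p_0$. Put $\avg f(t):=\sum_Xf(X)p_t(X)$.

\begin{theorem}\label{thm:sm}
\begin{enumerate}[label=(\roman*)]
\item $\mathsf{Obs}$ is a unital algebra of functions and is closed under $H$ and $Q$. If all $R_j$ are deterministic, the same holds for $\mathsf{Pat}$.
\item Let $\mathcal O\subseteq\mathsf{Obs}$ be a unital subalgebra closed under $H$. Suppose that $\avg{|f|}(0)$ and $\int_0^\theta\avg{|f|}(t)\,dt$ are finite for all $f\in\mathcal O$. Then the chain does not explode on $[0,\theta]$. On this interval each $\avg f$ with $f\in\mathcal O$ is smooth, and $\frac{d}{dt}\avg f=\avg{Qf}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We have $n_{R_\varnothing}=1$, and by Theorem~\ref{thm:ra}
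\[
(n_Rn_{R'})(X)=\bra\rho\bigl(\delta(R)\star\delta(\mathbb O(R'))\bigr)\ket X,\qquad
(Hn_R)(X)=\sum_j\kappa_j\bra\rho\bigl(\delta(R)\star\delta(R_j)\bigr)\ket X.
\]
Both right-hand sides are finite combinations of functions $n_{R_\mu}$. Composites of deterministic rules are deterministic.

(ii) The minimal chain satisfies the forward equation~\cite[Sec.~2.8]{Norris}, which in integrated form reads
\[
p_t(X)=p_0(X)+\int_0^t\bigl((\hat Hp_s)(X)-q(X)p_s(X)\bigr)\,ds.
\]
Multiply by $f(X)$ and sum over $X$. Put $g:=1+f^2\in\mathcal O$, so that $|f|\le g$. The absolute values of the terms have total at most $\avg g(0)+\int_0^\theta\avg{Hg+qg}\,ds$, which is finite. Fubini's theorem gives $\avg f(t)=\avg f(0)+\int_0^t\avg{Qf}\,ds$. For $f=1$ this is non-explosion. Since $Qf\in\mathcal O$, iterating gives smoothness.
\end{proof}

Regard $O_1,\dots,O_k\in\mathcal O$ as diagonal operators, and let $\lambda\cdot O=\sum_i\lambda_iO_i$. Apply (ii) to all monomials in the $O_i$ and use $e^{\lambda\cdot O}\hat H=e^{ad_{\lambda\cdot O}}(\hat H)\,e^{\lambda\cdot O}$. This gives, coefficient by coefficient in $\lambda$,
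\[
\frac{d}{dt}\avg{e^{\lambda\cdot O}}=\sum_{l\ge1}\frac1{l!}\bra\,ad_{\lambda\cdot O}^{\,l}(\hat H)\,e^{\lambda\cdot O}\ket{p_t}.
\]
This is the formal evolution equation of~\cite{BKAM}, now valid for all four semantics.

\begin{remark}
SqPO and AGREE rules are deterministic. Their moment equations therefore involve only ordinary pattern counts, even over $\uG$, where SqPO rules are not closed under composition.

Some integrability hypothesis is needed in (ii). The rule that adds a vertex to a pair of vertices fires at rate $n(n-1)$ on $n$ vertices. Started from two vertices, the chain explodes, and $\frac{d}{dt}\avg1=0$ fails. For analytic results on unbounded observables of CTMCs, see~\cite{DHGS}.
\end{remark}

\section{Restricted rewriting theories}\label{sec:res}

Let $c$ be a \emph{constraint}, that is, a condition over $\varnothing$. Let $\pi\in\RA$ be the class of $R_\varnothing$ with its condition replaced by $c$.

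\begin{corollary}\label{cor:res}
The space $\pi\star\RA\star\pi$ is an associative algebra with unit $\pi$, and it acts on the span of the states that satisfy $c$. Moreover $\pi\star\delta(R)\star\pi=\delta(\tilde R)$, where $\tilde R$ has the plain rule of $R$ and admits those admissible steps whose input and output both satisfy $c$. The first statement also holds with $\RA$ replaced by any subalgebra from Theorem~\ref{thm:closure}.
\end{corollary}
\begin{proof}
As for the unit, each product with $\pi$ has a single overlap, without non-trivial automorphisms. Theorem~\ref{thm:conc} then gives the formula for $\tilde R$ and the identity $\pi\star\pi=\pi$. The operator $\rho(\pi)$ projects onto the states that satisfy $c$. Each subalgebra in Theorem~\ref{thm:closure} contains $\pi$.
\end{proof}

Theorem~\ref{thm:sm} applies to the rules $\tilde R_j$, so restricted systems need no separate stochastic theory. This completes the proof of Theorem~\ref{thm:main}. Part~(A) is Proposition~\ref{prop:local} with Theorems~\ref{thm:ra} and~\ref{thm:sm} and Corollary~\ref{cor:res}. Part~(B) is Theorem~\ref{thm:closure}, and part~(C) is Examples~\ref{ex:ug} and~\ref{ex:sc}.

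\section{Application scenario: duplication and loss of interactions}

We illustrate the theory with a duplication model of the kind studied in~\cite{HePf}. Start from a loop-free simple graph in $\uG$. Clone each vertex at rate $\kappa$ by a non-linear SqPO rule, and delete each edge at rate $\varepsilon$. All states remain simple and loop-free.

For a loop-free simple graph $P$, let $\inj_P(X)$ count the embeddings $P\into X$. After $v$ has been cloned, an embedding uses at most one copy of $v$, or else sends two non-adjacent vertices $x,y$ to the two copies. Writing $P/xy$ for the simple graph in which $x$ and $y$ are identified, we get
\[
Q\inj_P=(\kappa|V_P|-\varepsilon|E_P|)\inj_P+2\kappa\sum_{\{x,y\}\text{ non-adjacent}}\inj_{P/xy}.
\]
The number of vertices is a Yule process, whose moments are locally bounded in time. Every pattern count is bounded by a polynomial in that number. So Theorem~\ref{thm:sm}(ii) applies to $\mathsf{Pat}$ on every interval. On simple graphs, products of the $\inj_P$ are linear combinations of such functions. Hence every joint moment of subgraph counts is determined exactly by a finite triangular system of linear ODEs.

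\section{Conclusion and outlook}

Bounded supports suffice for rule algebras with conditions, their representations and their CTMC semantics. The finer exactness properties of the category decide only whether composite rules can be written in the semantics one started with.

We have characterized this closure exactly for SqPO. For DPO, AGREE and \PB{} our conditions are sufficient, and we do not claim that they are necessary. All matches in this paper are $\M$-morphisms. The moment equations form an infinite hierarchy in general, and we have not addressed when it reduces to a finite system.

\appendix
\section{Proof of Lemma~\ref{lem:fin}}\label{app:fin}

\paragraph{Undirected multigraphs} The category $\uG$ is $\M$-adhesive for the injective morphisms~\cite{BS}. Pushouts, joins and images are computed on vertices and edges. This bounds the sizes of joins, images and pushout complements. A pushout complement $W\to N$ is injective outside $K$, so it has no non-trivial automorphism.

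The pullback of two morphisms has the pullback of the vertex sets as its vertex set. Its edges are the triples $(e,e',S)$, where $e$ and $e'$ have the same image, and $S$ is a set of one or two vertices that projects onto the incidence sets of both.

\paragraph{Finite quasi-topoi} Hom-sets are finite, because a morphism is determined by its graph. If $W\to S$ is epic, then $S\to\Omega^S\to\Omega^W$ is monic, where the first arrow is the singleton map. So such objects $S$ form a bounded class. This covers images, and also joins, which are images of morphisms out of $P+P'$. Pullback functors preserve colimits, hence epimorphisms, hence joins of subobjects.

Let $K\into W\xrightarrow{w}N$ be a pushout complement of $K\to O\into N$, and let $\chi:W\to T(K)$ classify $K\into W$. It suffices to show that $(w,\chi):W\to N\times T(K)$ is monic. This gives both the finiteness of the set of complements and the absence of automorphisms.

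Let $x,y:Z\to W$ satisfy $wx=wy$ and $\chi x=\chi y$. The second equation says that $Z_K:=x^{-1}K=y^{-1}K$ and that $x=y$ on $Z_K$. Let $U\subseteq W\times Z$ be the join of the graph of $x$ with $K\times Z_K$. Its restriction to $K\times Z$ is $K\times Z_K$, which is also the preimage of $O\times Z_K\subseteq O\times Z$.

Now $N\times Z$ is the pushout of $O\times Z\leftarrow K\times Z\to W\times Z$. So the characteristic morphisms of $U$ and $O\times Z_K$ glue, and $U$ is the preimage of a subobject of $N\times Z$. Since $(x,id)$ factors through $U$ and $wx=wy$, the morphism $(y,id)$ does too. Pulling $U$ back along $(y,id)$ gives $Z=\mathrm{Eq}(x,y)\vee Z_K=\mathrm{Eq}(x,y)$. Hence $x=y$. \qed

\end{document}
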